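\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{pro}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Sh}{\mathcal S}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[Multiplicity one with transport term]{Multiplicity one and partial regularity for mean curvature flow with transport term in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let a closed $C^1$ surface in $\R^3$ and a time-dependent vector field with bounded divergence in a subcritical Sobolev class be given. We construct a global flow, moving by its mean curvature plus the vector field, which is an embedded $C^{1,\zeta}$ surface outside a closed set of parabolic dimension at most one. All its tangent flows are smooth self-shrinkers of multiplicity one. Such flows are compact under weak convergence of the vector field, and this yields the same regularity for the interface of a non-Newtonian two-phase fluid.
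\end{abstract}
\maketitle

\section{Introduction}
Let $u$ be a time-dependent vector field on $\R^3$. We study families $\{M_t\}_{t\ge0}$ of closed surfaces with normal velocity
\begin{equation}\label{mcf}
v=h+(u\cdot\nu)\nu ,
\end{equation}
where $h$ is the mean curvature vector and $\nu$ is a unit normal. For $u=0$ this is the mean curvature flow (MCF). In general it describes a phase boundary which is driven by surface tension and carried by a fluid.

Takasao and Tonegawa \cite{TT} solved \eqref{mcf} globally in the sense of Brakke, in all dimensions, for $M_0$ of class $C^1$ and $u\in L^q_tW^{1,p}_x$. In $\R^3$ their exponents are
\begin{equation}\label{pq}
2<q<\infty,\qquad \frac{3q}{2(q-1)}<p<\infty .
\end{equation}
After the first singularity they obtain regularity only almost everywhere, and only in regions where the flow is assumed to have unit density. They ask for the structure of the singularities \cite[Section 9.2]{TT}. The main obstacle is that several sheets might collapse onto each other.

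We show that this obstacle can be removed in $\R^3$, in the whole range \eqref{pq}, provided that
\begin{equation}\label{div}
\int_0^T\|\dv u(\cdot,t)\|_{L^\infty}\,dt<\infty\quad\text{for all }T<\infty .
\end{equation}
This covers every incompressible field in the class of \cite{TT}, including unbounded and discontinuous ones. We construct a global solution all of whose tangent flows are smooth self-shrinkers of multiplicity one. Its singular set has parabolic dimension at most one, which is optimal. It is a closed embedded surface at all times outside a set of dimension at most $1/2$, its genus does not increase, and it never loses area suddenly. Multiplicity one fails if $L^\infty$ in \eqref{div} is replaced by all $L^r$ with $r<\infty$ (Section \ref{sharp}).

We now describe the method. Although $u$ disappears in a blow-up, it may be far larger than the distance between two sheets, so the problem does not reduce to $u=0$. We work with the convolution of the area measure with a singular subharmonic kernel. This potential counts the sheets within a prescribed distance of a point. It satisfies an exact heat equation in which the relative tilt of the sheets has a good sign. A double use of Stokes' theorem bounds the transport term by this tilt, with no derivative of $u$ other than $\dv u$. We deduce that a tangent flow of multiplicity $m$ forces the flow itself to have multiplicity $m$ at earlier times, and we follow this multiplicity back to $t=0$.

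For $u=0$, Ilmanen \cite{I2} proved that tangent flows at the first singular time have smooth support, and he conjectured that they have multiplicity one. Sun \cite{Sun} extended the smoothness to flows with additional forces. After results of White \cite{W3} and Li and Wang \cite{LW} in special cases, the conjecture was proved by Bamler and Kleiner \cite{BK}, together with compactness and partial regularity for their almost regular flows. That paper is the closest to ours and is the model for our statements. Its proof relies on pointwise curvature bounds at small scales, which are not available for Sobolev $u$. Sun, Wang and Xue \cite{SWX} have given another proof for $u=0$ at the first singular time. We share with \cite{BK,LW} the principle that boundedly many necks cannot offset the separation caused by rescaling. Two-point functions go back to Huisken \cite{H2} and Andrews \cite{An}, and the combination of sheeting with stratification to \cite{W3}. Our structure and compactness theorems do not use the results of \cite{BK}, while our existence theorem takes their flows as building blocks. For other recent work on rough forcing see \cite{KLT,LT,Ta}.

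Section 2 contains the definitions and the main results, and Section 3 introduces the potential. Section 4 collects facts on blow-up limits. In Section 5 we estimate the potential on a fixed surface, and in Section 6 along the flow. Section 7 excludes higher multiplicity, Section 8 proves the main theorems, and Section 9 contains final remarks.

\section{Preliminaries and main results}
\subsection{Basic notation}
Points of space-time are written $X=(x,t_X)$, $Y=(y,t_Y)$. Their distance is $\max\{|x-y|,|t_X-t_Y|^{1/2}\}$. The open balls and the Hausdorff measures of this metric are denoted by $C_r(X)$ and $\mathcal P^d$, and the parabolic dimension is the associated Hausdorff dimension. We put
\[
\rho_X(y,t):=\frac1{4\pi(t_X-t)}\exp\Big(-\frac{|y-x|^2}{4(t_X-t)}\Big),\qquad \rho:=\rho_{(0,0)} .
\]
A \emph{surface} is a compact embedded $M\subset\R^3$ without boundary, possibly disconnected or empty, of class $C^1\cap W^{2,2}$ unless stated otherwise. Its genus is the sum over its components. We write $A$ for the second fundamental form, $N:=\nu\otimes\nu$ and $P:=I-N$.

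A measure $\mu$ is \emph{$D$-bounded} if $\mu(B_r(x))\le D\pi r^2$ for all balls. A surface is $D$-bounded if its area measure is. Set $s:=2p/(3-p)$ if $p<3$, and fix a sufficiently large $s\ge p$ if $p\ge3$, so that
\[
\zeta:=1-\tfrac2s-\tfrac2q>0 .
\]
By \cite{MZ}, $\int|\phi|\,d\mu\le cD\int|\nabla\phi|\,dx$ for $D$-bounded $\mu$ and $\phi\in C^1_c$. Taking $\phi=|w|^s$ gives
\begin{equation}\label{trace}
[w]:=\sup\{\|w\|_{L^s(\mu)}:\mu\text{ is $1$-bounded}\}\le c\|w\|_{W^{1,p}(\R^3)},
\end{equation}
which defines the traces below. The norm $[\,\cdot\,]$ is translation invariant. We write $\|u\|$ for the $L^q$ norm of $t\mapsto[u(\cdot,t)]$. A \emph{transport field} is a field $u\in L^q_tW^{1,p}_x$, on bounded time intervals, which satisfies \eqref{pq} and \eqref{div}.

\subsection{Weak formulation}
The first definition is a local form of \cite[Definition 2.1]{TT}. The second is modelled on \cite{BK}.

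\begin{definition}
A family $\mu=\{\mu_t\}$ of Radon measures is a \emph{generalized solution} of \eqref{mcf} if the following hold. On each compact time interval it is $D$-bounded for some $D$. For a.e.\ $t$, $\mu_t$ is the weight of an integral $2$-varifold $V_t$, with multiplicity $\theta$ and mean curvature $h\in L^2_{loc}(d\mu_tdt)$. For $0\le\phi\in C^1_c(\R^3\times\R)$ and $t_1<t_2$,
\begin{equation}\label{brakke}
\int\phi\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\nabla\phi-\phi h)\cdot(h+Nu)+\partial_t\phi\,d\mu_tdt .
\end{equation}
\end{definition}

Let $\M:=\spt(d\mu_tdt)$ for a solution on $[0,T)$. A point of $\M$ with $0<t<T$ is \emph{regular} if, in a space-time neighborhood, $\mu_t$ is the area measure of the graph of a function $f(\cdot,t)$ such that $f$ and $\nabla f$ are continuous, $\partial_tf,\nabla^2f\in L^2$, and \eqref{mcf} holds a.e. The other points of $\M$ with $0<t<T$ form the \emph{singular set} $S$. A time is regular if its slice misses $S$.

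\begin{definition}\label{ar}
Let $E_0$ be a bounded open set with $C^1$ boundary $M_0$. A generalized solution on $[0,T)$ with $\mu_0=\Ha^2\lfloor_{M_0}$ is \emph{almost regular} if
\begin{itemize}
\item[(a)] $\mathcal P^2(S)=0$, so that a.e.\ time is regular;
\item[(b)] on the set of regular times, the genus of $M_t:=\spt\mu_t$ is nonincreasing and at most that of $M_0$;
\item[(c)] there are sets $E_t$ such that $t\mapsto\chi_{E_t}\in L^1$ is continuous on $[0,T)$ and $\mu_t=\|\nabla\chi_{E_t}\|$ for a.e.\ $t$.
\end{itemize}
\end{definition}

Every classical closed embedded solution is almost regular up to its first singular time. For $t<0$ define the rescaled flow by $\mu^{X,r}_t(B):=r^{-2}\mu_{t_X+r^2t}(x+rB)$, and by zero where this is undefined. A \emph{tangent flow} at $X$ is a limit of $\mu^{X,r_j}$ with $r_j\to0$. A \emph{shrinker} is a nonempty, smooth, properly embedded $\Sigma\subset\R^3$ without boundary on which $h+Nx/2=0$.

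\subsection{Main results}
\begin{thm}\label{exist}
For every bounded open set $E_0\subset\R^3$ with $C^1$ boundary and every transport field $u$, there is an almost regular solution of \eqref{mcf} on $[0,\infty)$.
\end{thm}

\begin{thm}\label{struct}
Let $T<\infty$, let $u$ be a transport field on $[0,T]$, and let $\mu$ be any almost regular solution on $[0,T)$.
\begin{itemize}
\item[(1)] Every tangent flow at every $X\in\M$ with $0<t_X\le T$ is $\Ha^2\lfloor_{\sqrt{-t}\,\Sigma}$, with multiplicity one, for a shrinker $\Sigma$ whose genus is at most that of $M_0$. If $t_X<T$, then $X$ is regular if and only if $\Sigma$ is a plane.
\item[(2)] $S$ has parabolic dimension at most $1$. Hence the singular times have dimension at most $1/2$.
\item[(3)] Near a regular point the flow is $C^{1,\zeta}$ in space and $C^{(1+\zeta)/2}$ in time. It is $C^{2,\alpha}$ if $u$ is parabolically $C^\alpha$, and smooth if $u$ is smooth.
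\item[(4)] Equality holds in \eqref{brakke}.
\end{itemize}
\end{thm}

If $M_0$ is a sphere, then by (1) and Brendle's theorem \cite{Br} all singularities are round spheres or cylinders. The first bound in (2) is attained by a thin torus of revolution when $u=0$.

\begin{thm}\label{compact}
Let $\mu^k$ be almost regular solutions on $[0,T)$, $T<\infty$, with transport fields $u^k$. Suppose that $E_0^k\to E_0$ with $C^1$ convergence of the boundaries, that $u^k\rightharpoonup u$ weakly in $L^q(0,T;W^{1,p})$, and that the functions $t\mapsto\|\dv u^k(\cdot,t)\|_{L^\infty}$ are equi-integrable. Then a subsequence converges, for every $t$, to an almost regular solution with data $E_0$ and $u$. Moreover $\chi_{E^k_t}\to\chi_{E_t}$ in $L^1$, and the surfaces converge in $C^1$ near each regular point of the limit.
\end{thm}

Since only weak convergence is required, $u$ can be an unknown. As an example we take the two-phase model of Liu, Sato and Tonegawa \cite{LST}, who obtained varifold solutions on the torus. Let $\mathbf e(u)$ be the symmetric gradient and $\tau(\mathbf e):=(1+|\mathbf e|^2)^{(p-2)/2}\mathbf e$.

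\begin{thm}\label{fluid}
Let $p>5/2$ and $a^\pm>0$. Let $E_0$ be as above and let $u_0\in L^2(\R^3)$ be solenoidal. Then there are a solenoidal $u\in L^\infty_tL^2_x\cap L^p_{t,loc}W^{1,p}_x$ with $u(0)=u_0$ and an almost regular solution of \eqref{mcf} on $[0,\infty)$ such that
\begin{equation}\label{ns}
\partial_tu+\dv(u\otimes u)=\dv\big(a\,\tau(\mathbf e(u))\big)+h\mu_t
\end{equation}
against solenoidal test fields. Here $a=a^+$ in $E_t$ and $a=a^-$ elsewhere. In particular the interface satisfies Theorem \ref{struct}.
\end{thm}

\section{A potential which counts sheets}
With $r=|z|$, define
\[
K(z):=\frac1{2\pi^2}\,\frac{r^{-2}}{r^{1/2}+r^{-1/2}},\qquad G(z):=\frac{r^{-2}}{r^{1/4}+r^{-1/4}} .
\]
Both have the form $e^{-\psi(\log r)}$ with $\psi'\ge\frac32$ and $\psi''\le\frac14$. For such a function $L$ we have $r^2\Delta L=(\psi'^2-\psi'-\psi'')L$. Hence
\begin{equation}\label{sub}
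\Delta L\ge \frac{L}{2r^2},\qquad r|\nabla L|+r^2|\nabla^2L|\le cL\qquad\text{for }L=K,G .
\end{equation}
A \emph{kernel} is a smooth function $L$ on $\R^3\setminus\{0\}$ with
\[
\|L\|_G:=\max_{0\le i\le2}\ \sup\, r^i|\nabla^iL|/G<\infty .
\]
A \emph{test kernel} is one with compact support in $\R^3\setminus\{0\}$. Cutting off approximates any kernel locally by test kernels of bounded norm. Since $K/G\to0$ at $0$ and at $\infty$, it approximates $K$ in norm. Put $L_b:=b^{-2}L(\cdot/b)$. Summation over dyadic annuli gives $G_b*\mu\le cD$ for $D$-bounded $\mu$, and the contributions of $r\ll b$ and $r\gg b$ are uniformly small. Finally,
\begin{equation}\label{kappa}
\kappa(w):=\int_{\{z_3=w\}}K\,d\Ha^2=1-\frac2\pi\arctan\sqrt{|w|} .
\end{equation}

The heuristic picture is as follows. If a surface consists of almost parallel sheets at distances $w_i$ from $x$, then $K_b*\mu(x)\approx\sum\kappa(w_i/b)$. This is roughly the number of sheets within distance $b$. Under MCF each $w_i$ almost solves $\partial_tw=\Delta w+|A|^2w$. As $\kappa$ is convex and decreasing on $(0,\infty)$, the potential should be a subsolution of the heat equation. Sheets which are within distance $b$ should therefore have been within distance $b$ at earlier times as well. Unlike the distances $w_i$, the potential remains meaningful at necks and for varifolds.

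\section{Density ratio bound and blow-up limits}
From here to the end of Section \ref{pfs}, $\mu^k$ and $u^k$ are as in Theorem \ref{compact}, and $g$ is the genus of $M_0$. Constants may depend on this sequence but not on $k$.

\subsection{Monotonicity formula}
Let a generalized solution be $D$-bounded on $[t_1,t_2]$, and let $t_2<t_X$. Huisken's computation \cite{H1}, applied to \eqref{brakke}, gives
\begin{equation}\label{mono}
\begin{split}
\int\rho_X\,d\mu_t\Big|_{t_1}^{t_2}&+\frac12\int_{t_1}^{t_2}\!\!\int|h-N\nabla\log\rho_X|^2\rho_X\,d\mu_tdt\\
&\le\frac12\int_{t_1}^{t_2}\!\!\int|u|^2\rho_X\,d\mu_tdt\le cD\|u\|^2(t_2-t_1)^\zeta .
\end{split}
\end{equation}
The last step uses $\int|u|^2\rho_X\,d\mu_t\le cD(t_X-t)^{-2/s}[u]^2$ and H\"older's inequality. The best constant $D$ is comparable to the supremum of the Gaussian integrals. So, as in \cite[Section 4]{TT}, the right side can be absorbed on intervals of a fixed length. Thus all $\mu^k_t$ are $D$-bounded with one constant $D$, which we now fix. For $\phi\in C^1_c(\R^3)$, \eqref{brakke} also gives
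\begin{equation}\label{energy}
\int\phi^2d\mu_t\Big|_{t_1}^{t_2}+\frac12\int_{t_1}^{t_2}\!\!\int\phi^2|h|^2d\mu_tdt\le c\int_{t_1}^{t_2}\!\!\int|\nabla\phi|^2+\phi^2|u|^2\,d\mu_tdt .
\end{equation}

Put $\Theta(X,r):=\int\rho_X\,d\mu_{t_X-r^2}$. By \eqref{mono}, $\Theta(X,r)\le\Theta(X,R)+cR^{2\zeta}$ for $r<R$. Hence $\Theta(X):=\lim_{r\to0}\Theta(X,r)$ exists for $0<t_X\le T$, is upper semicontinuous, and is a.e.\ at least $\theta$. In particular $\Theta\ge1$ on $\M\cap\{t>0\}$. Discarding a Gaussian tail, we find
\begin{equation}\label{lower}
\mu_{t_X-r^2}(B_{cr}(x))\ge r^2\qquad\text{for }X\in\M,\ \ r\le1/c,\ \ r^2\le t_X .
\end{equation}
Thus the supports of the $\mu^k$ are uniformly bounded. It also follows that, when solutions or their rescalings converge, limits of points of the supports belong to the support of the limit.

\begin{lem}\label{lim}
Let $\mu^j$ be $D$-bounded generalized solutions with fields $u^j$. Suppose either that $u^j\rightharpoonup u$ in $L^q_tW^{1,p}_x$, or that $\|u^j\|\to0$ and $u=0$. Then a subsequence converges for every $t$ to a generalized solution with field $u$. The integrals $\iint\phi\,h\cdot u^j\,d\mu^j_tdt$ and $\iint\Psi(x,P,t)\cdot u^j\,d\mu^j_tdt$, over any time interval, converge to those of the limit for $\phi\in C_c^1$ and $\Psi\in C_c$.
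\end{lem}

\begin{proof}
The first part of the proof is that of \cite[7.1]{I1}. By \eqref{energy} the masses are monotone up to equicontinuous errors, so a subsequence converges for every $t$. By Allard's compactness theorem \cite{Al}, $\mu_t$ is integral for a.e.\ $t$, and $V^j_t\to V_t$ along every subsequence on which $h$ is bounded in $L^2_{loc}$. Hence $V^j_t\to V_t$ in measure with respect to $t$, and $\iint\phi|h|^2$ is lower semicontinuous.

It remains to treat the terms containing $u^j$ in the first case. Let $w$ be $u^j$ minus its spatial mollification at scale $\delta$, multiplied by a cutoff function. Since $p>3/2$, the embedding $W^{1,p}\subset L^{p'}_{loc}$ is compact, and
\[
\int|w|^2d\mu^j_t\le cD\|w\|_{L^{p'}}\|\nabla w\|_{L^p}\le o(1)\|u^j\|_{W^{1,p}}^2\quad\text{as }\delta\to0,
\]
uniformly in $j$. So we may replace $u^j$ by its mollification, and then remove $h$ by the first variation formula. Each term becomes $\int\langle F^j(t),u^j(t)\rangle\,dt$, where $F^j(t)\in L^{p'}$ is uniformly bounded and converges in measure with respect to $t$. Such integrals converge.
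\end{proof}

We pass to a subsequence and denote the limit of $\mu^k$ by $\mu$.

\subsection{Surfaces of bounded genus}
We use the following known facts. Those about surfaces extend from smooth ones to $C^1\cap W^{2,2}$ by approximation. All surfaces and shrinkers in this list are $D$-bounded and have genus at most $g$.
\begin{itemize}
\item[(F1)] $\int_{M\cap B_R}|A|^2\le c\int_{M\cap B_{2R}}|h|^2+c(D+g)$ \cite[Theorem 3]{I2}.
\item[(F2)] Suppose $\int_{M_j\cap B_{4R}}|A|^2\to0$. Then, along a subsequence, $M_j\cap B_R$ is a disjoint union of a fixed number of relatively closed pieces, each converging as a varifold in $B_R$ to zero or to a plane of multiplicity one. This is the sequential form of Simon's decomposition \cite[Lemma 2.1]{Si}; see also \cite{I2}.
\item[(F3)] Suppose $\int_{M_j\cap B_R}|h+Nx/2|^2\to0$ for all $R$. Then every nonzero limit of the area measures is an integer multiple of a shrinker of genus at most $g$ \cite[proof of Theorem 2]{I2}.
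\item[(F4)] These shrinkers are connected. They form a compact set under smooth convergence with multiplicity one \cite{CM,SW}; see also \cite[Section 2.2]{SWX}. The planes form an open and closed subset, by \cite{W4}.
\end{itemize}

\subsection{Blow-up limits}
Let $d_0$ be a bounded metric for the weak convergence of $D$-bounded measures. We measure the distance of two flows on $(-\infty,0)$ by $\dd(\lambda,\lambda'):=\int_{-\infty}^0e^td_0(\lambda_t,\lambda'_t)\,dt$. Then $\mu^{X,r}$ depends continuously on $(X,r)$. Let $\Sh_m$ be the set of $D$-bounded flows $m\Ha^2\lfloor_{\sqrt{-t}\,\Sigma}$, where $\Sigma$ is a shrinker of genus at most $g$. By (F4), $\Sh:=\bigcup_{1\le m\le D}\Sh_m$ is a finite disjoint union of compact sets.

A \emph{blow-up sequence} is a sequence $\lambda^j=(\mu^{k_j})^{X_j,r_j}$ with $r_j\to0$ and $t_{X_j}/r_j^2\to\infty$. Let $\hat u^j$ be its rescaled transport field. Rescaling multiplies $\|u\|$ by $r^\zeta$ and leaves $\|\dv u\|_{L^\infty}dt$ unchanged. By equi-integrability, \eqref{energy} and (F1), we get
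\begin{equation}\label{bu}
\|\hat u^j\|\to0,\quad\int_I\|\dv\hat u^j\|_{L^\infty}dt\to0,\quad\int_I\int_{B_R}|A|^2d\lambda^j_tdt\le c(I)R^2
\end{equation}
for compact $I\subset(-\infty,0)$, $R\ge1$ and large $j$.

Suppose that $\lambda^j\to\lambda$ and that $\int\rho\,d\lambda_t$ is a positive constant. Then $\lambda$ is a self-similar Brakke flow (see \cite{I2,W2}), and \eqref{mono} gives
\begin{equation}\label{hconv}
\int_I\int_{B_R}\Big|h-\frac{Nx}{2t}\Big|^2d\lambda^j_tdt\to0 .
\end{equation}
Applying (F3) at a suitable time, we obtain $\lambda\in\Sh$.

\begin{lem}\label{pinch}
For each $\delta>0$ there is $\delta'>0$ with the following property. If $X\in\M$, $R\le\delta'$, $R^2<t_X$ and $\Theta(X,R)\le\Theta(X)+\delta'$, then $\dd(\mu^{X,r},\Sh)<\delta$ for all $r\le\delta'R$. In particular all tangent flows of $\mu$ on $\M$ lie in $\Sh$. The set $Z_0$ of points of $\M\cap\{t>0\}$ at which no tangent flow is a multiple of a plane has parabolic dimension at most $1$.
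\end{lem}

\begin{proof}
A sequence of counterexamples subconverges to a flow with constant positive Gaussian integral. By a diagonal argument this flow is also the limit of a blow-up sequence, so it lies in $\Sh$. This proves the first claim.

For the last claim we apply White's stratification theorem \cite[Sections 8--9]{W2}. It uses only the upper semicontinuity of $\Theta$ under blow-up and the self-similarity of tangent flows, and both follow from \eqref{mono}. It gives dimension at most $1$ for the set of points where no tangent flow is static or invariant under a plane of translations. A nonplanar smooth shrinker has neither property.
\end{proof}

\section{Estimates on a fixed surface}
In this section $M$ is a $D$-bounded surface of genus at most $g$, and integrals are taken over $M$. For $x,y\in M$ we write $z:=x-y$ and $r:=|z|$. Unprimed quantities are evaluated at $x$, primed ones at $y$, and kernels at $z$. Put $\omega:=\nu\times\nu'$ and $\sigma:=|\omega|$. Elementary algebra gives
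\begin{equation}\label{alg}
(P-P')^2=\sigma^2I-\omega\otimes\omega=\sigma^2N'+P'\nu\otimes P'\nu,\qquad|P\nu'|=\sigma .
\end{equation}
We define the following functions of $x$ by integration in $y$:
\begin{align*}
U[L]&:=\int L,\qquad\qquad e_b:=\int G_b\Big(\frac{\sigma^2}{r^2}+|A'|^2\Big),\\
W[L]&:=\int\nabla L\cdot(h-h')-L|h'|^2,\\
Q[L]&:=-\int\nabla^2L\cdot(P-P')^2+2\nabla L\cdot Ph'+L|h'|^2 .
\end{align*}
Here $W[L]$, which we use only for test kernels, is the rate of change of $U[L]$ under MCF.

\subsection{The heat operator of the potential}
\begin{lem}\label{id}
\begin{itemize}
\item[(1)] For a test kernel, $W[L]=\Delta_MU[L]+Q[L]$.
\item[(2)] For every kernel, $|U[L_b]|\le c\|L\|_G$ and $|Q[L_b]|\le c\|L\|_Ge_b$. On open sets where $e_b$ is integrable, $|\nabla_MU[L_b]|\le c\|L\|_G\sqrt{e_b}$ in the weak sense.
\item[(3)] For $L=K$ or $G$, at points where $e_b<\infty$,
\[
Q[L_b]\le\int L_b\Big(c|A'|^2-\frac{\sigma^2}{4r^2}\Big).
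\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $x$ and let $L$ be a test kernel. For a constant matrix $B$, the first variation formula for $y\mapsto B\nabla L$ reads
\[
\int\operatorname{tr}(P'B\nabla^2L)=\int B\nabla L\cdot h' .
\]
Since $\Delta_MU=\int\nabla^2L\cdot P+\nabla L\cdot h$, the choice $B=I$ gives
\[
W-\Delta_MU=-\int\nabla^2L\cdot(P+P')+L|h'|^2 .
\]
Now $P+P'=(P-P')^2+PP'+P'P$, and the choice $B=P$ proves (1).

Similarly $\int P'\nabla L=\int Lh'$, so that
\[
\nabla_MU=\int P(N'\nabla L+Lh') .
\]
This extends to all kernels by dominated convergence. Then (2) follows from \eqref{alg} and the Cauchy--Schwarz inequality.

The field $y\mapsto(\nabla L\cdot\omega)\omega$ is tangent to $M$, so its divergence has integral zero. This gives
\[
\Big|\int\nabla^2L(\omega,\omega)\Big|\le c\int|\nabla L|\,\sigma|A'|,
\]
first for test kernels and then for all kernels. By \eqref{alg},
\[
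Q[L_b]\le\int-\sigma^2\Delta L_b+c|\nabla L_b|\,\sigma|A'| ,
\]
and (3) follows from \eqref{sub}.
\end{proof}

\subsection{The transport term}
For a test kernel $L$, the rate of change of $\int\phi U[L]$ under the velocity $Nw$ is
\[
\mathcal T[L](\phi,w):=\iint\phi\nabla L\cdot(Nw-N'w')-\phi L(w\cdot h+w'\cdot h')+L\nabla\phi\cdot Nw .
\]

\begin{lem}\label{transport}
Let $\psi\in C^1_c(B_R)$ with $|\psi|\le1$, and let $L$ be a test kernel with $\|L\|_G\le1$. Then, with $c$ depending on $D,R,s$ but not on $b$,
\[
|\mathcal T[L_b](\psi^2,w)|\le c[w]\Big(\int\psi^2(e_b+|A|^2)+|\nabla\psi|^2\Big)^{1/2}+c\|\dv w\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
We may assume that $w$ is smooth. Write $d:=\|\dv w\|_{L^\infty}$ and $\phi:=\psi^2$, and write $L$ for $L_b$. We first express $w-w'$ as a curl in the two variables.

Let $\varphi_r$ be a radial mollifier supported in $B_r$, let $\Gamma$ be the Newtonian kernel, and put $\Psi_r:=\Gamma-\Gamma*\varphi_r$. Then $\Psi_r$ vanishes outside $B_r$, $|\nabla\Psi_r(\xi)|\le c|\xi|^{-2}$ and $|\partial_r\nabla\Psi_r|\le cr^{-3}$. For $w_r:=\varphi_r*w$, $\Phi_r:=\curl(\Psi_r*w)$ and a fixed vector $z$ of length $r$, we have
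\[
\curl\Phi_r=w-w_r+O(rd),\qquad\curl(w_r\times z)=(z\cdot\nabla)w_r+O(rd).
\]
With $z=x-y$ and $r=|z|$, define
\[
\Xi(x,y):=\Phi_r(x)-\Phi_r(y)+\int_0^1w_r(y+\ell z)\,d\ell\times z .
\]
Since $\nabla_x+\nabla_y$ annihilates $z$ and $r$,
\begin{equation}\label{curl}
\curl_x\Xi+\curl_y\Xi=w-w'+O(rd).
\end{equation}

Put $w_r^*(x):=r^{-1}\int_{B_{2r}}|w(x-\xi)||\xi|^{-2}d\xi$ and $w^*:=|w|+|w'|+w^*_r(x)+w^*_r(y)$. The bounds on $\Psi_r$ give
\[
r^{-1}|\Xi|+|\curl_y\Xi|\le c(w^*+rd).
\]
By translation invariance and Minkowski's inequality, $\|w^*_\varrho\|_{L^s(M)}\le c[w]$ for each fixed $\varrho$. Also $w_r^*\le2w_\varrho^*$ for $\varrho/2\le r\le\varrho$. Summing over dyadic $\varrho$, we obtain
\begin{equation}\label{wstar}
\iint G_b\,(w^*)^s\le c[w]^s,\qquad\text{hence}\qquad\iint\psi^2G_b\,(w^*)^2\le c[w]^2 .
\end{equation}

By \eqref{curl},
\[
Nw-N'w'=N\curl_x\Xi+N'\curl_y\Xi+O(\sigma w^*+rd).
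\]
Stokes' theorem says that $\int f\,\nu\cdot\curl\Xi=-\int\nu\cdot(\nabla f\times\Xi)$. We apply it in $x$ with $f=\phi\nabla L\cdot\nu$, and in $y$ with $f=\nabla L\cdot\nu'$. The terms in which the derivative falls on $\nabla L$ add up to
\[
-\iint\phi\,\big\{\nu\cdot(\nabla^2L\,\nu\times\Xi)-\nu'\cdot(\nabla^2L\,\nu'\times\Xi)\big\}.
\]
The bracket is linear in $N-N'$, so it is $O(\sigma|\nabla^2L||\Xi|)$. In the other terms the derivative falls on $\phi$, $\nu$ or $\nu'$. The definition of $\Xi$ shows that $|\Xi|\le crw^*$, with no term in $d$. Altogether
\[
|\mathcal T|\le c\iint G_bw^*\Big\{\psi^2\Big(\frac\sigma r+|A|+|A'|\Big)+|\psi||\nabla\psi|\Big\}+cd .
\]
The claim follows from \eqref{wstar} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The sign away from necks}
The constant in Lemma \ref{id}(3) is too large for our purpose. We improve it where the curvature is not concentrated.

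\begin{lem}\label{flat}
Let $0\in M_j$, $\nu_j(0)=\mathbf e_3$, and suppose that $e_1(0)$, computed on $M_j$, tends to $0$. Then a subsequence of $M_j$ converges as varifolds to a sum of at most $D$ planes $\{y_3=w_i\}$, with repetitions allowed. For every $b>0$, $U[K_b](0)\to\sum_i\kappa(w_i/b)$.
\end{lem}

\begin{proof}
The limit is stationary, integral and $D$-bounded, and its tangent planes are horizontal. By the first variation formula it is invariant under horizontal translations. The last claim follows from \eqref{kappa} and the uniform integrability of $K_b$.
\end{proof}

\begin{lem}\label{sign}
For each $\e>0$ there is $\delta>0$ with the following property. Let $\xi\in\R^3$, $e_b(x)<\infty$ and $\int_{B_{b/\delta}(x)}|A|^2+b^2|\xi|^2\le\delta$. Then
\[
Q[K_b](x)\le\e\big(e_b(x)+|\xi|^2\big)+\frac1{\delta b^2}\int_{B_{b/\delta}(x)}|h-N\xi|^2 .
\]
\end{lem}

\begin{proof}
We may take $b=1$, $x=0$ and $\nu(0)=\mathbf e_3$. Suppose that $M_j$ and $\xi_j$ violate the claim for $\delta=1/j$, and put $a_j^2:=e_1(0)+|\xi_j|^2>0$. By Lemma \ref{id}(3), for every $\eta>0$ and large $j$,
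\[
\e a_j^2\le c\int K|A'|^2\le\eta a_j^2+c(\eta)/j .
\]
Thus $a_j\to0$, and Lemma \ref{flat} applies. By Lemma \ref{id}(2), $\int_{B_j}|h-N\xi_j|^2\le ca_j^2/j$. Along a subsequence, therefore, $h/a_j-H\mathbf e_3\to0$ in $L^2_{loc}(M_j)$, where $H:=\lim\xi_j\cdot\mathbf e_3/a_j$.

Put $\alpha_j(y):=P'\mathbf e_3/a_j$. Then $|\alpha_j|=\sigma/a_j$ and $|\nabla\alpha_j|\le c|A'|/a_j$. So $\alpha_j$ is bounded in $W^{1,2}_{loc}(M_j)$, and in $L^4_{loc}(M_j)$ by the Michael--Simon inequality \cite{MS}.

Fix $R$, and consider a piece from (F2) which converges to a plane. On it, $\alpha_j$ has a weak limit $\alpha$, which is a horizontal field. For $\phi\in C^1_c(B_R)$, the first variation formula and Stokes' theorem on the piece give
\[
\int\nabla\phi\cdot\alpha_j=-\int\phi\,\frac{h\cdot\mathbf e_3}{a_j},\qquad\int\nu\cdot\big(\nabla(\phi\nu_3)\times\alpha_j\big)=0 .
\]
In the limit $\dv\alpha=H$ and $\curl\alpha=0$. Hence $\alpha$ is harmonic.

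We claim that the convergence is strong. Extend $\alpha$ independently of $y_3$, and let $f_j$ be a component of $\alpha_j-\alpha$. For a.e.\ level $\ell$, the coarea formula and Fatou's lemma show that, along a subsequence, the sets $\{f_j>\ell\}$ are integral varifolds with locally bounded first variation. By Allard's theorem their limit has density $0$ or $1$ a.e. So the Young measure of $f_j$ is a.e.\ a Dirac mass. Its mean is zero. With the $L^4$ bound we get $f_j\to0$ in $L^2_{loc}$.

Let $R\to\infty$ and pass to a diagonal subsequence. We obtain an entire harmonic field $\alpha$ on each plane $\{y_3=w\}$ of the limit, counted with repetitions. Fatou's lemma gives $\int G|\alpha|^2r^{-2}\le1$ on that plane. As $Gr^{-2}\sim r^{-17/4}$ at infinity, Liouville's theorem yields
\[
\alpha=\alpha_0+B\bar y,\qquad\bar y:=(y_1,y_2),\quad B=B^T,\quad\operatorname{tr}B=H .
\]
If $w=0$, integrability at the origin forces $\alpha_0=0$.

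By \eqref{alg}, $a_j^{-2}(P-P')^2\to|\alpha|^2\mathbf e_3\otimes\mathbf e_3+\alpha\otimes\alpha$ and $a_j^{-2}Ph'\to-H\alpha$ in $L^1_{loc}$ on each piece. Since $K/G\to0$ at $0$ and $\infty$, small and large $r$ contribute uniformly little to $a_j^{-2}Q[K](0)$. As $z=-y$, this quantity converges to the sum, over the planes, of
\[
-\int_{\{y_3=w\}}K_{33}|\alpha|^2+\nabla^2K(\alpha,\alpha)+2H\nabla K\cdot\alpha+H^2K ,
\]
where $K$ is now evaluated at $y$. After integration by parts, the last three terms have integral $|B|^2\kappa(w)$. By radial symmetry,
\[
\int K_3|\bar y|^2=w\int\bar y\cdot\nabla K=-2w\kappa(w),
\]
so the first term has integral $\kappa''(w)|\alpha_0|^2-(\kappa(w)+w\kappa'(w))|B|^2$ if $w\ne0$. If $w=0$, then $K_{33}=K'(r)/r$ and the integral is $-\kappa(0)|B|^2$. Thus a plane with $w=0$ contributes zero, and any other plane contributes
\[
-\kappa''(w)|\alpha_0|^2+w\kappa'(w)|B|^2\le0 .
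\]
This contradicts $Q[K](0)\ge\e a_j^2$.
\end{proof}

\section{Monotonicity of the number of sheets}
\subsection{Evolution of the potential}
Let $Z$ be compact with $\mathcal P^2(Z)=0$. Cover it by finitely many $C_{r_l}(X_l)$ with $\sum r_l^2<1/i$. Take the minimum of the standard cutoff functions and mollify it. This gives smooth $0\le\eta_i\le1$, vanishing near $Z$, such that for every $D$-bounded flow
\begin{equation}\label{cut}
\sup_t\mu_t(\{\eta_i<1\})+\iint|\partial_t\eta_i|+|\nabla\eta_i|^2\,d\mu_tdt+\iint|\partial_t\eta_i|\,dxdt\le c/i .
\end{equation}

\begin{lem}\label{equal}
An almost regular solution satisfies \eqref{brakke} with equality. With the outer normal $\nu$, it satisfies $\partial_t\chi_{E_t}=(h+u)\cdot\nu\,\mu_t$ in the sense of distributions.
\end{lem}

\begin{proof}
Near a regular point both identities follow by mollifying the graph function. Note that $E_t$ is there a fixed side of the graph, by Definition \ref{ar}(c). By \eqref{cut} the identities extend across $S$. Finally $\mu_t\to\mu_0$ as $t\to0$, by \eqref{energy} and the lower semicontinuity of the perimeter.
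\end{proof}

We may therefore differentiate $\mu_t\otimes\mu_t$ by the product rule, first on products of test functions and then, by density, on $\phi(x,t)L(x-y)$. For a test kernel and $U=U[L]$, Lemma \ref{id}(1) gives
\begin{equation}\label{evol}
\begin{split}
\frac d{dt}\int\phi U\,d\mu_t=\int U(\partial_t\phi&+\nabla\phi\cdot h-\phi|h|^2)-\nabla_M\phi\cdot\nabla_MU\\
&+\phi Q[L]\,d\mu_t+\mathcal T[L](\phi,u).
\end{split}
\end{equation}

\begin{pro}\label{crude}
Let $\lambda^j$ be a blow-up sequence and $0<b_j\le1$. For every compact $I\subset(-\infty,0)$ and every $R$,
\[
\limsup_{j\to\infty}\int_I\int_{B_R}e_{b_j}\,d\lambda^j_tdt<\infty .
\]
\end{pro}

\begin{proof}
We omit $j$. Since $\int_{B_R}G_b(x-y)\,d\lambda_t(x)\le c(R)(1+|y|)^{-9/4}$, the function $J:=\int G_b|A'|^2$ is bounded in $L^1_{loc}(d\lambda_tdt)$ by \eqref{bu}.

Near a regular point $e_b$ is integrable. Indeed the flow is there a single graph, and the difference quotients of $\nabla f$ are bounded in $L^2$ by $\nabla^2f$. This step uses embeddedness.

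Let $0\le\psi_0\le1$ be a space-time cutoff function, and let $\eta_i$ be as in \eqref{cut} for the singular points in $\spt\psi_0$. Put $\psi:=\psi_0\eta_i$. We integrate \eqref{evol} in time, with $\phi=\psi^2$ and with test kernels tending to $G_b$. Dominated convergence and Lemmas \ref{id} and \ref{transport} give
\begin{align*}
\frac14\iint\psi^2e_b\le{}&c\iint|\partial_t\psi|+\psi|\nabla\psi|(|h|+\sqrt{e_b})+\psi^2J\\
&+c\int[\hat u]\Big(\int\psi^2(e_b+|A|^2)+|\nabla\psi|^2\Big)^{1/2}+\|\dv\hat u\|_{L^\infty}\,dt ,
\end{align*}
where the last integral is over the time support of $\psi_0$. The left side is finite, so the terms with $e_b$ on the right can be absorbed. Let $i\to\infty$ and use \eqref{bu} and \eqref{cut}.
\end{proof}

\begin{pro}\label{monot}
Let a blow-up sequence $\lambda^j$ converge to an element of $\Sh$, and let $b_j\to0$. Then a subsequence of
\[
n_j(t):=\int U[K_{b_j}]\,\rho\,d\lambda^j_t
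\]
converges in $L^1_{loc}(-\infty,0)$ to a nonincreasing function.
\end{pro}

\begin{proof}
By Proposition \ref{crude}, \eqref{evol} extends to $L=K_{b_j}$ for $\phi=\psi^2$. The transport term, defined by continuity, tends to zero in $L^1(dt)$ by Lemma \ref{transport} and \eqref{bu}. The other terms are bounded in $L^1(dt)$. Since $U$ is bounded and the Gaussian tails are uniformly small, a subsequence of $n_j$ converges in $L^1_{loc}$ to some $n$.

We claim that, for every smooth $0\le\phi\le1$ supported in some $B_R\times I$,
\begin{equation}\label{claim}
\limsup_{j\to\infty}\iint\phi\,Q[K_{b_j}]\,d\lambda^j_tdt\le0 .
\end{equation}
Assume this, and take $\phi=\gamma(t)^2\chi(x/R)^2\rho$ with cutoff functions $\gamma$ and $\chi$. Integrate $\nabla_M\phi\cdot\nabla_MU$ by parts in \eqref{evol}, and use Huisken's identity
\[
\partial_t\rho+\nabla\rho\cdot h-\rho|h|^2+\Delta_M\rho=-\rho\,|h-Nx/2t|^2\le0 .
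\]
Letting $j\to\infty$ and then $R\to\infty$ gives $\int(\gamma^2)'n\,dt\ge0$. Hence $n$ is nonincreasing.

To prove \eqref{claim}, fix $\e>0$ and $\Lambda>2$. Take $\delta$ from Lemma \ref{sign}, and a test kernel $L\ge0$ with $\|K-L\|_G\le\e$. We omit $j$ and work at a time at which the slice is a surface $M$. Put
\[
\mathcal E:=\int_{B_{2R}}e_b+|A|^2\,d\lambda_t,\qquad\mathcal F:=\int_{B_{2R}}|h-Nx/2t|^2\,d\lambda_t .
\]
Call $x\in M\cap B_R$ bad if $\int_{B_{b/\delta}(x)}|A|^2>\delta/2$. The bad points are covered by $l\le2\mathcal E/\delta$ balls of radius $2b/\delta$. Let $\eta$ be the maximum of the logarithmic cutoff functions which equal $1$ on one of these balls and vanish outside its $\Lambda$-fold enlargement. Then $\int|\nabla_M\eta|^2\le cl/\log\Lambda$.

At the other points we use Lemma \ref{sign} with $\xi=x/2t$. By Fubini's theorem,
\[
\int\phi(1-\eta)Q[K_b]\le c\e(\mathcal E+1)+c(\delta)(\mathcal F+b^2).
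\]
Near the bad points we go back from $Q$ to $W$. By Lemma \ref{id},
\[
\int\phi\eta\,Q[K_b]\le c\e\mathcal E+\int\phi\eta\,W[L_b]+\int\nabla_M(\phi\eta)\cdot\nabla_MU[L_b].
\]
Let $c'$ denote constants which may depend on $L,\delta,\Lambda$. The first integral on the right involves only a union $O$ of $l$ balls of radius $c'b$. Hence
\[
\int\phi\eta\,W[L_b]\le\frac{c'}b\int_O|h|\le c'\big(lb+\sqrt{l\mathcal F}\big).
\]
The second integral is at most $c\sqrt{\mathcal E}\,(l/\log\Lambda+c'lb^2)^{1/2}$.

Now integrate in $t$. The integral of $\mathcal E$ is bounded, and that of $\mathcal F$ tends to zero by \eqref{hconv}. So the left side of \eqref{claim} is at most $c\e+c(\delta\log\Lambda)^{-1/2}$. Let $\Lambda\to\infty$ and then $\e\to0$.
\end{proof}

\subsection{Multiplicity is inherited from the past}
For a flow $\lambda$ on $(-\infty,0)$, let $\mathcal N(\lambda;r,b)$ be the mean of $K_b*\lambda_t$ with respect to $\rho\,d\lambda_tdt$ on $\{-2r^2<t<-r^2\}$. For fixed $r$ and $b$ it is continuous in $\lambda$ wherever this measure is nonzero. In the next lemma the scale of observation doubles, while the distance $b$ grows only by the factor $3/2$.

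\begin{lem}\label{step}
Let $m\in\mathbb N$ and $0<\e<1/m$. There is $\delta>0$ with the following property. Let $\lambda=(\mu^k)^{X,r}$ with $r\le\delta$, $r^2\le\delta t_X$ and $\dd(\lambda,\Sh_m)<\delta$, and let $b\le\delta$. Then
\[
\mathcal N(\lambda;\tfrac12,b)\ge m-\e\quad\Longrightarrow\quad\mathcal N(\lambda;1,\tfrac32b)\ge m-\e .
\]
\end{lem}

\begin{proof}
Otherwise there is a blow-up sequence of counterexamples, with $b_j\to0$, which converges to $\lambda_t=m\Ha^2\lfloor_{\sqrt{-t}\,\Sigma}$. Put $U_j:=U[K_{b_j}]$ and $\tilde U_j:=U[K_{3b_j/2}]$. Let $n$ and $\tilde n$ be the corresponding limits in Proposition \ref{monot}, divided by the constant $\int\rho\,d\lambda_t$. By monotonicity, $n\ge m-\e$ on $(-2,-1)$. The mean of $\tilde n$ on this interval is at most $m-\e$.

By Proposition \ref{crude}, $b_j^2e_{b_j}\to0$ locally in measure. We have $\kappa(2w/3)\ge\kappa(w)$, with equality only for $w=0$. So Lemma \ref{flat} shows that the negative part of $\tilde U_j-U_j$ tends to zero in measure. It follows that $n=\tilde n=m-\e$ on $(-2,-1)$, and that $\tilde U_j-U_j\to0$ in measure there. By Lemma \ref{flat} again, $\dist(U_j,\mathbb Z)\to0$ in measure there.

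By Fatou's lemma we can choose $t\in(-2,-1)$ and a subsequence with the following properties. We have $\lambda^j_t\to\lambda_t$, the Gaussian mean of $U_j$ tends to $m-\e$, $\dist(U_j,\mathbb Z)\to0$ locally in $\lambda^j_t$-measure, and $e_{b_j}+|A|^2$ is bounded in $L^1_{loc}(\lambda^j_t)$.

For each integer $i\ge0$, the integral of $|\nabla_MU_j|$ over $\{i+\frac13<U_j<i+\frac23\}$ then tends to zero locally. By the coarea formula there are levels $\ell_{ij}$ in this range such that the perimeters of $\{U_j>\ell_{ij}\}$ tend to zero locally. These sets subconverge to an integral varifold on $\sqrt{-t}\,\Sigma$ whose first variation is represented by an $L^2_{loc}$ field. Its multiplicity is an integer-valued $W^{1,2}_{loc}$ function on a connected surface, hence a constant $m_i$. Since $U_j-\sum_i\chi_{\{U_j>\ell_{ij}\}}\to0$ in measure, we obtain $m-\e=\frac1m\sum_im_i$. This contradicts $0<m\e<1$.
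\end{proof}

\begin{pro}\label{inherit}
Let $m\in\mathbb N$ and $0<\e<1/m$. There is $\delta>0$ with the following property. Suppose that $R\le\delta$, $R^2\le\delta t_X$, and $\dd(\mu^{X,r},\Sh_m)<\delta$ for all $r\le R$. Then the mean of the multiplicity $\theta$ with respect to $\rho_X\,d\mu_tdt$ on $\{R^2<t_X-t<2R^2\}$ is at least $m-\e$.
\end{pro}

\begin{proof}
Let $\delta_1$ be the constant of Lemma \ref{step}. By (F4) there is $\beta\in(0,\delta_1)$ such that $\mathcal N(\,\cdot\,;1,\beta)\ge m-\e/2$ on $\Sh_m$. Choose $\delta\le\delta_1$ so that $\mathcal N(\,\cdot\,;1,\beta)$ is defined and at least $m-\e$ within distance $\delta$ of $\Sh_m$.

Fix $l\in\mathbb N$. For large $k$, the flows $(\mu^k)^{X,2^{-i}R}$ with $0\le i\le l$ are within distance $\delta$ of $\Sh_m$. Start at $i=l$ and apply Lemma \ref{step} $l$ times. This gives
\[
\mathcal N\big((\mu^k)^{X,R};1,(\tfrac34)^l\beta\big)\ge m-\e .
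\]
Let $k\to\infty$ and then $l\to\infty$. As $b\to0$, the functions $K_b*\mu_t$ are bounded and tend to $\theta$ at every point with an approximate tangent plane.
\end{proof}

\section{Unit density of the limit flow}
\begin{thm}\label{unit}
We have $\theta=1$ a.e., and all tangent flows of $\mu$ on $\M\cap\{t>0\}$ belong to $\Sh_1$.
\end{thm}

We first show that planar tangent flows have multiplicity one. Suppose not, and let $m\ge2$ be their largest multiplicity. Let $F_0$ be the set of points at which a plane of multiplicity $m$ is a tangent flow, and put $F:=\{\Theta\ge m\}$. Since $M_0$ is $C^1$, \eqref{mono} gives $\Theta<2$ for small $t$. Hence $F$ is compact. By the choice of $m$ we have $F\setminus F_0\subset Z_0$. Since $Z_0$ is a null set for $d\mu_tdt$, we also have $\theta\le\Theta\le m$ a.e.

\subsection{Backward sheeting}
\begin{lem}\label{sheet}
Each $X_0\in F_0$ has a neighborhood $O$ such that $F\cap O\subset F_0$ and
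\[
X\in F\cap O,\quad Y\in\M\cap O,\quad t_Y\le t_X\quad\Longrightarrow\quad Y\in F .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\delta$ be small and take $\delta'$ from Lemma \ref{pinch}. Choose a small $R$ with $\Theta(X_0,R)<m+\delta'$. The same bound holds for $X$ near $X_0$ if we evaluate at the same earlier time. So for $X\in F$ near $X_0$ and all $r\le\delta'R/2$, the flow $\mu^{X,r}$ is within distance $\delta$ of $\Sh$. At one such scale $r_0$ it is within distance $\delta$ of a plane of multiplicity $m$, first for $X_0$ and then for nearby $X$. These planes are open and closed in the compact set $\Sh$. By continuity in $r$, the same therefore holds for all $r\le r_0$. In particular $X\in F_0$.

Put $\eta:=10^{-4}$. For a small neighborhood $O_1$ of $X_0$, call $(X,r)$ \emph{good} if $X\in F$ and $C_{10r}(X)\subset O_1$. If $\delta$ and $O_1$ are small enough, each good pair has a plane $\Pi_{X,r}\ni x$ with two properties.
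\begin{itemize}
\item[(i)] If $Y\in\M\cap C_{10r}(X)$ and $t_Y\le t_X$, then $\dist(y,\Pi_{X,r})\le\eta r$.
\item[(ii)] For each $a\in\Pi_{X,r}\cap\bar B_r(x)$ there is $X'\in F$ with $|x'-a|\le\eta r$ and $r^2/4\le t_X-t_{X'}\le r^2/2$.
\end{itemize}
Property (i) follows from \eqref{lower}. For (ii), apply Proposition \ref{inherit} at scale $r/2$. As $\theta\le m$ is an integer, the set $\{\theta<m\}$ carries at most the fraction $\e$ of the Gaussian measure in this time window. The ball $B_{\eta r}(a)$ carries at least a fixed multiple of $\eta^2$. For small $\e$ it therefore contains points with $\Theta\ge\theta=m$.

\emph{Step 2.} We show that one can move within $F$ without losing time. Let $\mathrm H(\ell)$ be the following statement: for each good pair and each $a\in\Pi_{X,r}\cap\bar B_r(x)$, there is $X'\in F$ with
\[
|x'-a|\le r/10,\qquad0\le t_X-t_{X'}\le\ell r^2 .
\]
By (ii), $\mathrm H(1/2)$ holds. Assume $\mathrm H(\ell)$ with $\ell\le1/2$, and fix $X,r,a$.

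Starting from $X_1:=X$, suppose that $X_i\in F$ satisfies $r/10<|x_i-a|\le r$ and $0\le t_X-t_{X_i}\le r^2$. Then $(X_i,r/10)$ is good. By (ii) for this pair and (i) for $(X,r)$, the disk $\Pi_{X_i,r/10}\cap\bar B_{r/10}(x_i)$ lies within distance $2\eta r$ of $\Pi_{X,r}$. Hence it makes an angle of at most $100\eta$ with $a-x_i$. It thus contains a point $a'$ with $|a'-a|\le|x_i-a|-0.09r$. Applying $\mathrm H(\ell)$ to $a'$, we find $X_{i+1}\in F$ with
\[
|x_{i+1}-a|\le|x_i-a|-0.08r,\qquad0\le t_{X_i}-t_{X_{i+1}}\le\ell r^2/100 .
\]
After at most $12$ steps we are within distance $r/10$ of $a$. This proves $\mathrm H(\ell/8)$. By iteration and the compactness of $F$, $\mathrm H(0)$ holds.

\emph{Step 3.} Let $O:=C_\varrho(X_0)$ with $C_{100\varrho}(X_0)\subset O_1$, and let $Y$ be as in the statement. Replace $X$ by a point of $F\cap\{t\ge t_Y\}$ nearest to $Y$, and let $r$ be the distance. If $r>0$, then $(X,r)$ is good. By (i), the projection $a$ of $y$ to $\Pi_{X,r}$ satisfies $|a-y|\le\eta r$. We apply (ii) if $t_X-t_Y\ge r^2/2$, and $\mathrm H(0)$ otherwise. In both cases we obtain a nearer point of $F\cap\{t\ge t_Y\}$. Hence $r=0$.
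\end{proof}

\subsection{Proof of Theorem \ref{unit}}
By Lemma \ref{sheet}, $Z:=F\setminus F_0$ is compact. By Lemma \ref{pinch}, $\mathcal P^2(Z)=0$. Near each point outside $Z$, the measure $\chi_F\,d\mu_tdt$ is either zero or of the form $\chi_{\{t<t^*\}}d\mu_tdt$. Hence \eqref{brakke} and a partition of unity give
\[
\iint_F(\nabla\phi-\phi h)\cdot(h+Nu)+\partial_t\phi\,d\mu_tdt\ge0
\]
for $\phi\ge0$ compactly supported in $(\R^3\times(0,T))\setminus Z$. By \eqref{cut} this extends across $Z$. Let $F_t$ be the time slice of $F$ and $f(t):=\mu_t(F_t)$. In the sense of distributions,
\[
2f'\le-\int_{F_t}|h|^2d\mu_t+\int_{F_t}|u|^2d\mu_t .
\]

For a.e.\ $t$ the slice of $Z$ is empty. By Lemma \ref{sheet}, $F_t$ is then open and closed in the slice of $\M$. So $V_t\lfloor_{F_t}$ is a compactly supported integral varifold with mean curvature $h$. The isoperimetric inequality \cite{Al} gives $f^{1/2}\le c\int_{F_t}|h|\,d\mu_t$. Thus $\int_{F_t}|h|^2d\mu_t\ge c_0>0$ whenever $f>0$. On the other hand,
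\[
\int_{F_t}|u|^2d\mu_t\le c[u]^2f^{1-2/s}\le c_0+c[u]^qf^{(1-2/s)q/2}.
\]
The last exponent exceeds $1$ because $\zeta>0$. Hence $f'\le c[u]^qf$. Since $f=0$ for small $t$, Gronwall's inequality gives $f=0$ a.e. But by Lemma \ref{sheet}, $F$ contains a backward neighborhood in $\M$ of a point of $F_0$, and this has positive measure. We have reached a contradiction.

Thus $\Theta=1$ on $\M\cap\{t>0\}$ outside $Z_0$, and $\theta=1$ a.e. Now let $X\in\M$ with $t_X>0$. By Lemma \ref{pinch} and continuity in $r$, there is a single $m'$ such that $\dd(\mu^{X,r},\Sh_{m'})\to0$ as $r\to0$. Proposition \ref{inherit} gives $m'=1$. \qed

\section{Proof of the main theorems}
\subsection{Proof of Theorems \ref{struct} and \ref{compact}}\label{pfs}
We use the end-time version \cite[Theorem 2.2, with hypothesis (A1')]{ST} of the regularity theorem of \cite{KT}. It concerns an integral solution of \eqref{brakke} with bounded density ratios in a cylinder. It assumes that the mass at an early time is bounded away from twice that of a disk, that the support reaches the end time, and that the $L^2$ height and the $L^q_tL^s_x$ norm of $u$ are small. It concludes that the flow is a $C^{1,\zeta}$ graph up to the end time, with norm controlled by the last two quantities. Together with \eqref{lower}, it gives $\delta>0$ with the following property.
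\begin{itemize}
\item[(R)] Let $Y$ lie in the support of $\mu^k$, and let $r\le\delta$ and $r^2\le\delta t_Y$. Suppose that $(\mu^k)^{Y,r}$ is within distance $\delta$ of a plane of multiplicity one. Then in $C_r(Y)\cap\{t<t_Y\}$ the flow $\mu^k$ is a graph of multiplicity one over that plane, with scale-invariant parabolic $C^{1,\zeta}$ norm at most $1/10$.
\end{itemize}

Let $X\in\M\setminus Z_0$ with $0<t_X<T$. By Theorem \ref{unit} there are $0<\varrho\ll r$ such that (R) applies, for large $k$, at all points of the support of $\mu^k$ in $\bar C_\varrho(X)$. Let $t_k$ be the latest time of such a point. Since these supports contain points tending to $X$, (R) shows that $\mu^k$ is a graph meeting $B_{\varrho/2}(x)$ for all $t\in(t_X-\varrho^2,t_k)$. By Lemma \ref{equal}, $\mu^k_t$ is continuous in $t$. Hence $t_k=t_X+\varrho^2$.

So in $C_\varrho(X)$ the flows $\mu^k$ are graphs of functions $f^k$ which are bounded in $C^{1,\zeta}$. By \eqref{energy}, (F1) and Lemma \ref{equal}, $\nabla^2f^k$ and $\partial_tf^k$ are bounded in $L^2$. With the upward normal,
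\[
\partial_tf^k=\sqrt{1+|\nabla f^k|^2}\,(h+u^k)\cdot\nu .
\]
By Lemma \ref{lim} this equation passes to the limit. Thus $X$ is regular, the flow is $C^{1,\zeta}$ near $X$, and the convergence is $C^1$. Conversely, the continuity of $\nabla f$ shows that tangent flows at regular points are planar. Therefore $S=Z_0\cap\{t<T\}$, and this set has parabolic dimension at most $1$.

Let $t$ be a regular time of $\mu$. For large $k$ and $t'$ near $t$, the surface $M^k_{t'}$ is $C^1$ close to $M_t$, by the above and \eqref{lower}. This gives Definition \ref{ar}(b). By Lemma \ref{equal}, $\|\chi_{E^k_t}-\chi_{E^k_{t'}}\|_{L^1}\le c|t-t'|^{1/2}$. The perimeters are bounded, so a subsequence of $\chi_{E^k_t}$ converges in $L^1$, uniformly in $t$. The $C^1$ convergence at regular times then gives Definition \ref{ar}(c). This proves Theorem \ref{compact}.

For Theorem \ref{struct} we take the constant sequence. We have just proved (1), (2) and the first part of (3). The rest of (3) is \cite[Theorem 2.3]{ST} and Schauder theory, and (4) is Lemma \ref{equal}. \qed

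\subsection{Proof of Theorem \ref{exist}}
Theorem \ref{compact} extends to $[0,\infty)$ by a diagonal argument. We apply it three times.

\emph{Step 1: $M_0$ is smooth and $u=0$.} By \cite[Corollary 1.4 and Theorems 1.8, 1.9]{BK}, $M_0$ is a smooth limit of surfaces whose level set flows have the following properties. They do not fatten, they coincide with the innermost and outermost flows, they carry Brakke flows of unit density, and they are smooth outside a closed set of parabolic dimension at most $1$. Their genus is nonincreasing by \cite{W1}. The interior and exterior regions are open in space-time and all time slices of the flows have zero volume, so Definition \ref{ar}(c) holds as well. These flows are therefore almost regular in our sense. Their limit is an almost regular solution starting from $M_0$, which is the classical one for a short time.

\emph{Step 2: $M_0$ is smooth and $u$ is smooth, with all derivatives bounded on bounded time intervals.} We switch the transport off while the curvature is large. By classical short-time existence there is $\tau_k\in(0,1)$ such that a smooth surface with $|A|\le k$, given at any time in $[0,k]$, moves smoothly by \eqref{mcf} for a time longer than $\tau_k$. It stays embedded by the maximum principle.

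For large $k$ we build a flow on $[0,k]$ by alternating two rules. If the current smooth surface has $|A|\le k$, we move it by \eqref{mcf} for the time $\tau_k$. Otherwise we move it by the flow of Step 1, and stop at a regular time with $|A|\le k$ which exceeds the infimum of such times by less than $\tau_k/k$. Such times exist, since that flow eventually becomes empty. The result is an almost regular solution $\mu^k$ with transport field $\gamma_k(t)u$, where $\gamma_k\in\{0,1\}$.

Along a subsequence, $\gamma_k$ converges weakly-$*$ to some $\gamma$, and $\mu^k$ converges to an almost regular solution with field $\gamma u$. Let $t$ be a regular time of the limit. On an interval around $t$, the flows $\mu^k$ are covered by graphs with uniform $C^{1,\zeta}$ bounds. The forcing is bounded in $t$ and uniformly smooth in $x$. Interior parabolic $L^r$ estimates, applied to the graph functions and to their spatial difference quotients, bound $|A|$ independently of $k$ on a smaller interval $J$. For large $k$, each period without transport therefore meets $J$ in a set of length at most $\tau_k/k$. At most $|J|/\tau_k+2$ such periods meet $J$. Hence $\gamma=1$ on $J$. Almost every time is regular, so $\gamma=1$ a.e. The limit is again the classical solution for a short time.

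\emph{Step 3: the general case.} Approximate $M_0$ in $C^1$ by smooth surfaces, and mollify $u$ in space and time. The functions $\|\dv u^k(\cdot,t)\|_{L^\infty}$ are bounded by mollifications of one integrable function, so they are equi-integrable. Step 2 and Theorem \ref{compact} complete the proof. \qed

\subsection{Proof of Theorem \ref{fluid}}
We use the Galerkin method and monotonicity, as in \cite{LST}. Let $w_1,w_2,\dots\in C_c^\infty$ be solenoidal and orthonormal in $L^2$, with span dense among the solenoidal fields in $W^{1,2}\cap W^{1,p}$. Let smooth surfaces $M_0^k$ tend to $M_0$ in $C^1$.

We construct $u^k(t)\in\operatorname{span}\{w_1,\dots,w_k\}$ and $\mu^k$ on $[0,k]$, starting from the projection of $u_0$ and from $M_0^k$ at $t_0=0$. Given $t_i$, we move the surface as in Step 2 above with the frozen field $\bar u^k:=u^k(t_i)$, up to a regular time $t_{i+1}\in(t_i+\delta/2,t_i+\delta)$. We then solve the Galerkin system for \eqref{ns} with this surface. By Lemma \ref{equal},
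\begin{multline*}
\frac d{dt}\Big(\frac12\|u^k\|_{L^2}^2+\mu^k_t(\R^3)\Big)+\int a^k\tau(\mathbf e(u^k))\cdot\mathbf e(u^k)\,dx+\int|h|^2d\mu^k_t\\
=\int(u^k-\bar u^k)\cdot h\,d\mu^k_t .
\end{multline*}
We have $|\int w\cdot h\,d\mu^k_t|\le2\|\nabla w\|_{L^\infty}\mu^k_t(\R^3)$. As long as the energy exceeds its initial value by at most $1$, it follows that $\|\partial_tu^k\|_{L^2}\le c(k)$, and the right side is at most $c(k)\delta$. Choose $\delta=\delta(k)$ so small that the total error and $\|u^k-\bar u^k\|_{L^p_tW^{1,p}_x}$ are less than $1/k$.

By Korn's inequality and interpolation, $u^k$ is bounded in $L^\infty_tL^2_x$, and in $\mathcal X:=L^2_tW^{1,2}_x\cap L^p_tW^{1,p}_x$ on each $[0,T]$. Since $p>5/2$, \eqref{pq} holds with $q=p$. Theorem \ref{compact} gives a weak limit $u$, an almost regular solution with field $u$, and $a^k\to a$ a.e. The coefficients $\int u^k\cdot w_i\,dx$ are equicontinuous in $t$. Hence $u^k\to u$ weakly in $L^2$ at each time, and strongly in $L^2_{loc}$ in space-time. So \eqref{ns} holds with the stress replaced by its weak limit $\bar\tau\in L^2+L^{p'}$.

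In space-time we have $u\in L^2\cap L^{5p/3}\subset L^{2p'}$. With \eqref{trace}, this shows that $\partial_tu$ is bounded on the solenoidal fields in $\mathcal X$. We may thus test the equation with $u$. By Lemma \ref{lim}, $\iint u^k\cdot h\,d\mu^k_tdt\to\iint u\cdot h\,d\mu_tdt$. Comparing the identities for the kinetic energies of $u^k$ and $u$, we obtain
\[
\limsup_{k\to\infty}\iint a^k\tau(\mathbf e(u^k))\cdot\mathbf e(u^k)\le\iint\bar\tau\cdot\mathbf e(u).
\]
As $\tau$ is monotone, $\iint(\bar\tau-a\tau(\mathbf f))\cdot(\mathbf e(u)-\mathbf f)\ge0$ for all symmetric $\mathbf f\in L^2\cap L^p$. Taking $\mathbf f=\mathbf e(u)\pm\e\mathbf f_0$ and letting $\e\to0$ gives $\bar\tau=a\tau(\mathbf e(u))$. \qed

\section{Final remarks}
\subsection{The condition on the divergence}\label{sharp}
Let $u$ be a compactly supported radial field, smooth off the unit sphere, which near that sphere equals
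\[
u(x)=\Big(\frac2{|x|}-d\log^2|d|\Big)\frac x{|x|},\qquad d:=|x|-1 .
\]
Then $u\in W^{1,r}$ for every $r<\infty$. A sphere of radius $1+d(t)$ solves \eqref{mcf} when $d'=-d\log^2|d|$. For small $T$, the two spheres with $d(t)=\pm\exp(-1/(T-t))$ form a smooth embedded solution on $[0,T)$. Its tangent flows at time $T$ are planes of multiplicity two. So \eqref{div} cannot be dropped from Theorem \ref{struct}, and $L^\infty$ cannot be replaced there by any $L^r$ with $r<\infty$.

\subsection{What remains open}
We do not claim uniqueness, which fails already for $u=0$ when the level set flow fattens. Nor do we claim that the Allen--Cahn limits of \cite{TT} are almost regular, since we have no genus bound for them. The restriction to $\R^3$ enters through (F1)--(F4), above all through the bound on $\int|A|^2$. It would be interesting to treat the critical case $3/p+2/q=2$ and the Newtonian case $p=2$ of Theorem \ref{fluid}.

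\end{document}
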